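\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cd}{\operatorname{cdim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RatM}{\dashrightarrow}
\renewcommand{\phi}{\varphi}

\title[Tensor products and incompressibility]
{Tensor products of algebras and \\
incompressibility of generalized Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


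\begin{document}

\begin{abstract}
Let $p$ be a prime and let $D$ be a central division algebra of degree $p^n$
over an arbitrary field.
We give a short proof of Karpenko's theorem that the generalized Severi-Brauer
varieties $X(p^m;D)$, $0\leq m\leq n$, are $p$-incompressible.
We lift self-correspondences of $X(p^m;D)$, keeping both of their
multiplicities, to the usual Severi-Brauer variety of a division algebra
$D\otimes C$ with $\deg C=p^m$.
The proof uses neither motivic decompositions nor induction.
\end{abstract}

\maketitle

\section{Introduction}

Incompressibility of a smooth complete irreducible variety means that all its
rational self-maps are dominant.
For a prime $p$, the stronger property of {\em $p$-incompressibility}
(see \S\ref{degrees}) requires the same of the multivalued self-maps whose
number of values is prime to $p$.

Let $D$ be a central division algebra of degree $p^n$ over a field $F$, and let
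$X(r;D)$ denote the variety of its right ideals of reduced dimension $r$.
Karpenko proved in \cite[Theorem 4.3]{upper} that $X(p^m;D)$ is
$p$-incompressible for $0\leq m\leq n$.
The case $m=0$ goes back to his paper \cite{anisotropy}, and the case $p=2$,
$m=n-1$ to Mathews \cite{mathews}.

The proof in \cite{upper} has three stages.
The first is the Krull-Schmidt principle for motives of projective homogeneous
varieties, which depends on the nilpotence theorem.
The second identifies the indecomposable summands of these motives with shifts
of upper motives.
The third is an induction on $n$, in which the motive of $X(p^m;D)$ is
decomposed over a field lowering the index of $D$ and the summands are counted
modulo $p$.
The later extension to Weil transfers \cite{KR} relies on upper motives as well,
and we know of no earlier proof for general $m$ that avoids them.

In this paper we reduce the theorem directly to the case $m=0$, for a larger
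algebra.
Put $r=p^m$ and $X=X(r;D)$.
After an extension of the base field, there is an algebra $C$ of degree $r$ such
that $D\otimes C$ is a division algebra.
The variety $P=X(1;D\otimes C)$ is a twisted form of the projective space of
$(p^n\times r)$-matrices.
Taking the span of the columns gives a dominant rational map $\pi:P\RatM X$,
equivariant under the group $G=\GL_1(D)$.
Over every field, the points of $G$ act transitively on the points of $X$.
Hence any rational self-map $f$ of $X$ can be written as $f(x)=g(x)\cdot x$ for
some $g:X\RatM G$, and
$$
u\mapsto g\big(\pi(u)\big)\cdot u
$$
is a rational self-map of $P$ lying over $f$.
It is dominant because $P$ is incompressible, and so $f$ is dominant.
The same construction applied to correspondences gives $p$-incompressibility
(Theorem \ref{main}), with no restriction on $F$ or $p$.

To make the text self-contained, we also prove the case $m=0$
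(Proposition \ref{usual}).
The argument for this case is Karpenko's: it is the trace computation of
\cite[Lemmas 2.21 and 2.23]{upper}, rewritten without motives.
The three lemmas of \S\ref{prelim} are elementary, and we claim no novelty for
them.
Severi-Brauer varieties of tensor products (with factors of coprime degrees)
have been studied birationally by Florence \cite{florence} and Koll\'ar
\cite{kollar}.
The idea of twisting by a sufficiently general torsor in order to reach an
incompressible Severi-Brauer variety, at the cost of the dimension of the
twisting group (here $\PGL_r$), is familiar from the lower bounds on essential
dimension due to Brosnan, Reichstein, and Vistoli \cite{BRV}; see also
\cite{loetscher}.
Our contribution is the reduction from $X$ to $P$.

Apart from basic scheme theory and Galois descent, we use only textbook facts on
central simple algebras \cite{KMRT} and the composition of correspondences
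\cite[\S16.1]{fulton}.

\section{Preliminaries}
\label{prelim}

A {\em variety} is a separated scheme of finite type over a field.

\subsection{Degrees and canonical dimension}
\label{degrees}

Let $f:Z\to X$ be a morphism of integral $F$-varieties of equal dimension.
Its {\em degree} $\deg f$ is $[F(Z):F(X)]$ if $f$ is dominant and $0$ otherwise.
The generic fiber of $f$ is $\Spec F(Z)$ in the first case and empty in the
second, so that $\deg f$ is always the $F(X)$-dimension of the coordinate ring
of this fiber.
It follows that the degree is preserved by dominant base change:
\begin{equation}
\label{base change}
\deg(Z\times_XY\to Y)=\deg f
\end{equation}
whenever $Y$ is an integral variety over $F$ or over an extension of $F$, the
morphism $Y\to X$ is dominant, and $Z\times_XY$ is integral.

Assume that $X$ is smooth and complete.
Consider all pairs of morphisms $f_1,f_2:Z\to X$, where $Z$ is an integral
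variety of dimension $\dim X$ and $\deg f_1$ is prime to $p$.
The {\em canonical $p$-dimension} $\cd_pX$ is the minimum, over these pairs, of
the dimension of the closure of $f_2(Z)$.
One calls $X$ {\em $p$-incompressible} if $\cd_pX=\dim X$, that is, if
$\deg f_2\ne0$ for every such pair.

\subsection{Varieties of ideals}
\label{ideals}

Let $B$ be a central simple $F$-algebra and let $1\leq r\leq\deg B$.
We recall the following from \cite[\S1]{KMRT}.
The variety $X(r;B)$ is smooth, projective, and geometrically integral of
dimension $r(\deg B-r)$.
Its points over an extension $E/F$ are the right ideals of $B_E$ of dimension
$r\deg B$ over $E$.
The group $\GL_1(B)$ of units of $B$ acts on it by left multiplication.
If $B=\End V$, the map $S\mapsto\Hom(V,S)$ identifies the grassmannian
$\Gr(r,V)$, with its usual action of $\GL(V)$, with $X(r;B)$.
The residue field of any point of $X(1;B)$ splits $B$.
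Therefore the index of $B$ divides the degree of every $0$-cycle on $X(1;B)$.

\begin{lemma}
\label{transitive}
For any field extension $E/F$, the group $B_E^\times$ acts transitively on the
set $X(r;B)(E)$, provided that this set is non-empty.
\end{lemma}

\begin{proof}
Finitely generated right $B_E$-modules are semisimple and are determined up to
isomorphism by their dimension.
Hence two right ideals $I_1$, $I_2$ of equal dimension are isomorphic and have
isomorphic complements.
So some automorphism of the right module $B_E$ carries $I_1$ onto $I_2$.
Such an automorphism is the left multiplication by a unit.
\end{proof}

\begin{lemma}
\label{span}
Let $C$ be a central simple $F$-algebra of degree $r$.
Let $G=\GL_1(B)$ act on $P=X(1;B\otimes C)$ through $g\mapsto g\otimes1$.
There exist a $G$-stable open subvariety $U\subset P$ and a $G$-equivariant
smooth surjective morphism
$$
\pi:U\to X(r;B)
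$$
whose fibers are geometrically integral of dimension $r^2-1$.
\end{lemma}

\begin{proof}
Suppose first that $B=\End V$ and $C=\End W$.
Then $P$ is the projective space of lines in $V\otimes W=\Hom(W^*,V)$.
Let $U$ be the open set of lines spanned by injective maps, and let
$\pi:U\to\Gr(r,V)$ take a map to its image.
Over an open subset of $\Gr(r,V)$ trivializing the tautological bundle, $\pi$ is
the projection of a product with fiber $\PGL_r$.
So $\pi$ has the required properties.
Moreover, $U$ is stable and $\pi$ is equivariant under the group
$H=\PGL(V)\times\PGL(W)$, whose second factor acts trivially on $\Gr(r,V)$.

In general, the pair $(B,C)$ is the twist of $(\End V,\End W)$ by a Galois
cocycle with values in $H$.
Let $H$ act on $\GL(V)$ by conjugation through its first factor.
Twisting by the cocycle turns $\GL(V)$ and its actions on $\PP(V\otimes W)$ and
$\Gr(r,V)$ into $G$ and its actions on $P$ and $X(r;B)$.
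By the $H$-equivariance, we may twist $U$ and $\pi$ as well.
The properties in the statement persist, since they can be checked over a
separable closure of $F$.
\end{proof}

\subsection{A cyclic algebra}

The following classical construction needs no roots of unity and works in every
characteristic.

\begin{lemma}
\label{cyclic}
Let $D$ be a central division $F$-algebra and let $r\geq1$.
There exist a field extension $K/F$, contained in a purely transcendental
extension of $F$, and a central simple $K$-algebra $C$ of degree $r$ such that
$D_K\otimes_KC$ is a division algebra.
\end{lemma}

\begin{proof}
Let $L=F(x_1,\dots,x_r,y)$ be a rational function field.
Let $\sigma$ be its $F$-automorphism which permutes $x_1,\dots,x_r$ cyclically
and fixes $y$.
We take for $K$ the fixed field of $\sigma$ and for $C$ the cyclic algebra
$$
C=\bigoplus_{i=0}^{r-1}Lt^i,\qquad
t^r=y,\qquad tl=\sigma(l)t\;\text{ for }l\in L.
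$$
The algebra $A=D_K\otimes_KC=D\otimes_FC$ contains the skew polynomial ring
$$
R=\bigoplus_{i=0}^{r-1}D[x_1,\dots,x_r,y]\,t^i
 =\bigoplus_{j\geq0}D[x_1,\dots,x_r]\,t^j.
$$
Since $D[x_1,\dots,x_r]$ has no zero divisors, neither has $R$: the product of
elements with leading terms $at^i$ and $bt^j$ has leading term
$a\sigma^i(b)t^{i+j}\ne0$.

Any element of $A$ can be brought into $R$ by multiplying it by a non-zero
polynomial in $F[x_1,\dots,x_r,y]$.
Replacing this polynomial by the product of its $\sigma$-conjugates, we may
assume that it lies in the center $K$ of $A$.
Therefore $A$ has no zero divisors.
Being finite-dimensional over $K$, it is a division algebra.
\end{proof}

\section{Incompressibility theorem}

We begin with the usual Severi-Brauer varieties.

\begin{prop}[Karpenko]
\label{usual}
Let $A$ be a central division $F$-algebra whose degree $q$ is a power of a prime
$p$, and let $P=X(1;A)$.
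For any integral variety $Z$ of dimension $\dim P$ and any morphisms
$f_1,f_2:Z\to P$, one has $\deg f_1\equiv\deg f_2\pmod p$.
\end{prop}

\begin{proof}
Put $d=\dim P=q-1$.
The group $\CH_d(P\times P)$ is a ring under composition of correspondences,
with the diagonal class $\Delta$ as unit.
Over an algebraic closure of $F$, the variety $P$ becomes $\PP^d$, and an element
$\alpha$ of this ring takes the form
$$
\sum_{i=0}^d a_i(\alpha)\;h^i\times h^{d-i},\qquad a_i(\alpha)\in\Z,
$$
where $h$ is the hyperplane class.
The classes $h^i\times h^{d-i}$ are orthogonal idempotents with sum $\Delta$, so
each $a_i$ is a unital ring homomorphism to $\Z$.
The pull-back of $\alpha$ to the diagonal is a $0$-cycle class on $P$ of degree
$\sum a_i(\alpha)$.
By \S\ref{ideals}, this gives
\begin{equation}
\label{trace}
a_0(\alpha)+\dots+a_d(\alpha)\equiv0\pmod q
\qquad\text{for all }\alpha\in\CH_d(P\times P).
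\end{equation}

Put $e=(p-1)q$.
Modulo $q$, the $e$th power of an integer is $1$ if the integer is prime to $p$
and is $0$ otherwise.
Applying \eqref{trace} to $\big(\alpha-a_d(\alpha)\Delta\big)^e$, we see that $q$
divides the number of indices $i$ with $a_i(\alpha)\not\equiv a_d(\alpha)\pmod p$.
This number is at most $d<q$, so it is zero.
In particular, $a_0(\alpha)\equiv a_d(\alpha)\pmod p$ for every $\alpha$.

We may assume that at least one of $f_1$, $f_2$ is dominant.
The closure $\Gamma$ of the image of $(f_1,f_2):Z\to P\times P$ then has
dimension $d$.
Take $\alpha=[F(Z):F(\Gamma)]\cdot[\Gamma]$.
Pushing $\alpha$ forward to the two factors, we get $a_0(\alpha)=\deg f_1$ and
$a_d(\alpha)=\deg f_2$.
\end{proof}

\begin{thm}[Incompressibility theorem]
\label{main}
Let $F$ be any field, $p$ a prime, $D$ a central division $F$-algebra of degree
$p^n$, and $X=X(p^m;D)$ with $0\leq m\leq n$.
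For any integral variety $Z$ of dimension $\dim X$ and any morphisms
$f_1,f_2:Z\to X$, one has
$$
\deg f_1\equiv\deg f_2\pmod p.
$$
In particular, $X$ is $p$-incompressible: $\cd_pX=p^m(p^n-p^m)$.
\end{thm}

\begin{proof}
Put $r=p^m$, and take $K$ and $C$ as in Lemma \ref{cyclic}.
Since $K$ lies in a purely transcendental extension of $F$, the variety $Z_K$ is
integral.
By \eqref{base change}, extending scalars to $K$ does not change the degrees of
$f_1$ and $f_2$.
So we may replace $F$ by $K$.
Now $D\otimes C$ is a central division $F$-algebra of degree $p^{n+m}$.
Let $G=\GL_1(D)$, let $P=X(1;D\otimes C)$, and let $U\subset P$ and $\pi:U\to X$
be given by Lemma \ref{span}.

The restrictions of $f_1$ and $f_2$ to the generic point of $Z$ are two
$F(Z)$-points of $X$.
By Lemma \ref{transitive}, some $g\in G\big(F(Z)\big)$ carries the first to the
second.
Replacing $Z$ by a dense open subvariety, we may assume that $g$ is a morphism
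$Z\to G$ and that
\begin{equation}
\label{translate}
f_2=g\cdot f_1.
\end{equation}

For $i=1,2$, consider the fiber product
$$
Z_i=\{(z,u)\in Z\times U\;:\;f_i(z)=\pi(u)\}.
$$
The projection $Z_i\to Z$ is a base change of $\pi$, so it is smooth and
surjective with geometrically integral fibers of dimension $r^2-1$.
Therefore $Z_i$ is integral, and
$$
\dim Z_i=r(p^n-r)+r^2-1=p^{n+m}-1=\dim P.
$$
The other projection $\phi_i:Z_i\to U$ is the base change of $f_i$ along $\pi$,
so $\deg\phi_i=\deg f_i$ by \eqref{base change}.

By \eqref{translate} and the equivariance of $\pi$, there is an isomorphism
$$
\theta:Z_1\to Z_2,\qquad(z,u)\mapsto\big(z,\,g(z)\cdot u\big).
$$
Proposition \ref{usual}, applied to the two morphisms $\phi_1$ and
$\phi_2\circ\theta$ from $Z_1$ to $U\subset P$, yields
$$
\deg f_1=\deg\phi_1\equiv\deg(\phi_2\circ\theta)=\deg f_2\pmod p.
$$
If $\deg f_1$ is prime to $p$, it follows that $\deg f_2\ne0$.
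Thus $X$ is $p$-incompressible.
\end{proof}

\begin{rem}
Apply Theorem \ref{main} to the prime cycles of dimension $\dim X$ on $X\times X$
and their two projections.
By linearity, every element of $\CH_{\dim X}(X\times X)$ has the same
multiplicity modulo $p$ as its transpose.
For projectors with coefficients in $\F_p$, this says that the upper motive of
$X$ is outer, which is the motivic form of the incompressibility theorem in
\cite[Theorem 4.1]{upper}.
The decomposition theorem \cite[Theorem 3.5]{upper} and the formula for the
$p$-adic valuation of the rank of the upper motive, which are steps of the
original proof, are neither used nor reproved here.
\end{rem}

\end{document}
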